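\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ar}{\mathcal{A}}

\begin{document}
\title{Sharp monogamy inequalities for the entanglement wedge cross section in AdS/BCFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement wedge cross section $E_W$ measures correlations in holographic mixed states, and it is not monogamous. In this paper we determine how far monogamy can fail on a static slice in AdS/CFT and AdS/BCFT. For partitions of two regions $A$ and $B$ into any number of parts we prove $\sum_{i,j}E_W(A_i:B_j)\le\frac{60}{13}E_W(A:B)$, and we show that the constant is optimal. We find the complete set of inequalities among the $E_W(A_i:B_j)$ and $E_W(A:B)$, and a sharp family of refinements that includes the mutual informations. We also prove $\sum_{i,j}E_W(A_i:B_j)\le E_W(A:B)+\frac{17}{8}I(A:B)$. This constant is optimal as well, and for three regions the optimal value is $2$. The weak monogamy inequality previously proposed with the value $\frac12$ therefore fails for general geometries.
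\end{abstract}

\maketitle

\section{Introduction}

The Ryu-Takayanagi formula \cite{RT} turns questions about entanglement into questions about minimal surfaces. One consequence is that holographic entanglement entropy (HEE) obeys inequalities which general quantum states violate. The first example was the monogamy of mutual information \cite{HHM}, and the full set of such constraints defines the holographic entropy cone \cite{cone}.

For a mixed state on two regions, another natural geometric quantity is the entanglement wedge cross section $E_W$. It has been related to the entanglement of purification \cite{TU,Nguyen} and to the reflected entropy \cite{DF}. Its basic inequalities are
\begin{gather}
\min\{S(A),S(B)\}\ge E_W(A:B)\ge\tfrac12I(A:B),\label{old1}\\
E_W(A:BC)\ge E_W(A:B),\label{old2}\\
E_W(A:BC)\ge\tfrac12I(A:B)+\tfrac12I(A:C),\label{old3}\\
E_W(AB:CD)\ge E_W(A:C)+E_W(B:D),\label{old4}
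\end{gather}
where $I(A:B)=S(A)+S(B)-S(AB)$. Li and Ling \cite{LL} proved them in AdS/BCFT \cite{BCFT}, for a brane perpendicular to the boundary, by an argument that covers all phases at once.

Further inequalities are known in AdS/CFT \cite{BH}. Many come from applying entropy inequalities inside one wedge, or on glued copies of one wedge \cite{BCR1,DSZ,BCR2}. Louisia, Mori and Warner \cite{LMW} proved relations between different wedges, such as $E_W(A:BD)+E_W(A:CD)\ge S(A)+E_W(A:D)$ for a pure state on $ABCD$. The problem of finding the joint cone of entropies and cross sections was raised in \cite{BCR2}, and an analogous cone for multi-entropies was studied in \cite{JZ}.

These works leave open how many parties can share a large cross section with one region. The monogamy relation $E_W(A:BC)\ge E_W(A:B)+E_W(A:C)$ is false \cite{TU}, and (\ref{old2}) bounds $\sum_{j=1}^nE_W(A:B_j)$ only by $nE_W(A:B_1\cdots B_n)$. The closest earlier work is that of Jain, Jokela, J\"arvinen and Mahapatra \cite{JJJM}. They proposed the weak monogamy inequality
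\begin{equation}
E_W(A:BC)+\tfrac12I(A:BC)\ge E_W(A:B)+E_W(A:C)\label{conj}
\end{equation}
and checked it for parallel strips in several backgrounds.

We show that the factor $n$ can be replaced by $\min\{n,60/13\}$ and by nothing smaller, even when both regions are subdivided. This is one case of a complete description of the possible pairwise cross sections, for any number of parties. We also extend (\ref{old3}) to a sharp family of inequalities, give a counterexample to (\ref{conj}), and prove its optimal replacement. The inequalities hold in any dimension and for branes of any tension.

The proofs use the graph models and the edge-by-edge comparison of \cite{cone}. We use real-valued test functions, as in the convex relaxation of the minimal cut problem \cite{HH}; see also \cite{real}. The main new step is to deform each wedge by an amount that depends on how many wedges overlap at each point.

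Section II sets up the definitions and the reduction to graphs. Section III states and proves the inequalities. Section IV constructs the geometries that saturate them, and Section V discusses their scope.

\section{The general setup}

We work at leading order in $G_N$ on a static or time-symmetric slice $M$, with one common cutoff, and set $4G_N=1$. The slice may end on branes $Q$ of any shape. Taking $Q$ empty gives AdS/CFT. The conformal boundary is divided into finitely many disjoint parties, which may be adjacent or disconnected. One of them, $O$, purifies the others. As usual, minimizing regions are assumed to exist.

\subsection{HEE and $E_W$}

Let $X$ be a union of parties. A bulk region $U$ is a \emph{candidate} for $X$ if it meets the conformal boundary exactly in $X$. Let $\Ar(U)$ be the area of the part of $\partial U$ that lies neither on the conformal boundary nor on $Q$. Then $S(X)$ is the minimum of $\Ar$ over the candidates, and the minimizer is the entanglement wedge $M_X$. If there are several minimizers, we take the smallest.

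Write $w(U,U')$ for the area of the interface between disjoint regions. The cross section is
\begin{equation}
E_W(X:Y)=\min\{w(U,M_{XY}\setminus U):\ U\subset M_{XY}\text{ is a candidate for }X\}.\label{defEW}
\end{equation}
The interface may end freely on $Q$ and on the minimal surface of $XY$, as in \cite{LL}.

\subsection{Wedge nesting}

Both $\Ar(U\cap U')+\Ar(U\cup U')$ and $\Ar(U\setminus U')+\Ar(U'\setminus U)$ are at most $\Ar(U)+\Ar(U')$. The first bound shows that the intersection of two minimizers is a minimizer, so the smallest one is well defined. The two bounds also show that $M_X\cap M_Y$ is a minimizer for $X$ when $X\subset Y$, and that $M_X\setminus M_Y$ is one when $X\cap Y=\emptyset$. This gives the standard properties \cite{Headrick}
\begin{equation}
X\subset Y\Rightarrow M_X\subset M_Y,\qquad X\cap Y=\emptyset\Rightarrow M_X\cap M_Y=\emptyset.\label{nest}
\end{equation}

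\subsection{Graph models}

The same definitions apply to a finite graph with vertex set $V$, weights $w(u,v)\ge0$, and one terminal vertex for each party. A candidate for $X$ is a vertex set whose terminals are exactly those of $X$. The quantity $w(U,U')$ is the total weight between $U$ and $U'$, and $\Ar(U)=w(U,V\setminus U)$. Properties (\ref{nest}) hold as before. The next lemma extends the construction of \cite{cone} from entropies to cross sections.

\begin{lemma}\label{graph}
The entropies and cross sections of any geometry equal those of some graph. Conversely, those of any graph are, up to a common factor, those of a time-symmetric vacuum solution of three-dimensional gravity. The solution can be chosen without branes or with tensionless branes.
\end{lemma}

\begin{proof}
Take all the wedges and one minimizing region for each cross section. Divide $M$ into cells according to which of these regions a point belongs to. The cells are the vertices, and their interface areas are the weights. Each party touches one cell, which is its terminal; an empty party gets an isolated terminal. Every graph candidate is a bulk candidate of the same area, and the chosen bulk minimizers are graph candidates. Hence the entropies, the smallest wedges and the cross sections agree.

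Conversely, assign to each vertex $v$ a hyperbolic surface $F_v$ of genus two, with a geodesic boundary of length $\delta\,w(u,v)$ for each edge at $v$. We call these boundaries throats. A terminal gets one more boundary, of length $1$, which carries an asymptotic funnel. Build $F_v$ from pairs of pants whose remaining cuffs have length $1$, and glue the $F_v$ along the throats. The result is time-symmetric initial data for a multiboundary wormhole \cite{SvR}. Choose $\delta$ so that the total length of the throats is below $1$.

By the collar lemma \cite{Buser}, the cuffs have disjoint collars of half-width at least $\operatorname{arcsinh}(1/\sinh\frac12)>1$. A simple closed geodesic which is not a cuff crosses a cuff, so it is longer than $1$. So is a geodesic arc that meets throats orthogonally at its ends. A minimal surface consists of simple closed geodesics, and it has a competitor of length below $1$ made of throats. It therefore consists of throats. A minimal cross section consists of simple closed geodesics and orthogonal arcs, so it consists of throats for the same reason. All minimizations thus reduce to those of the graph.

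To include branes, carry out the gluing with one right-angled hexagon in place of each pair of pants and half of each funnel. The free sides are geodesics, that is, tensionless branes. The double across them is a surface of the kind just described. Candidates double to candidates, and the minimizers on the double are symmetric, so all quantities are halved.
\end{proof}

It is therefore enough to work with graphs. In particular, AdS/BCFT obeys every homogeneous inequality for $S$ and $E_W$ that holds for all time-symmetric geometries in AdS$_3$/CFT$_2$.

We call a list of values \emph{attainable} if it is a limit of values of graphs. Rescaling the weights rescales all values, and gluing two graphs at their terminals adds them. The attainable lists thus form a closed convex cone.

\subsection{Overlapping wedges}

From now on $A=A_1\cup\dots\cup A_r$ and $B=B_1\cup\dots\cup B_n$, with $1\le r\le n$ and $n\ge2$. For a pair $\alpha=(i,j)$ put $M_\alpha=M_{A_iB_j}$ and $E_\alpha=E_W(A_i:B_j)$. We abbreviate
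\begin{equation}
E=E_W(A:B),\qquad T=\sum_{i,j}E_W(A_i:B_j),\qquad J=\sum_{i,j}I(A_i:B_j).
\end{equation}
The pairs form an $r\times n$ array, whose rows and columns we call \emph{lines}.

For a vertex $v$ let $\sigma(v)=\{\alpha:v\in M_\alpha\}$ and $N(v)=|\sigma(v)|$. By (\ref{nest}), any two pairs in $\sigma(v)$ share an index. If $(i,j)$ and $(i,j')$ both belong to $\sigma(v)$, a pair outside row $i$ cannot share an index with both. The same holds for columns. Hence \emph{$\sigma(v)$ lies in a single line}. When $N(v)\ge2$, we say that $v$ has type $A$ if this line is a row and type $B$ if it is a column.

Fix a minimizer $R$ in (\ref{defEW}) for $E_W(A:B)$. An edge is \emph{crossing} if it joins $R$ to $M_{AB}\setminus R$, so the crossing edges have total weight $E$. A vertex is \emph{displaced} if it has type $A$ and lies outside $R$, or has type $B$ and lies in $R$. No terminal is displaced.

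For an edge $uv$ put $s=|\sigma(u)\cap\sigma(v)|$. If $s\ge1$, both ends lie in $M_{AB}$. If $s\ge2$, they have the same type. The edges with $s\ge1$ therefore fall into five cases.
\begin{enumerate}
\item[(a)] Neither end is displaced. If the edge is crossing, then $s=1$.
\item[(b)] Exactly one end is displaced and the edge is not crossing. Then $s=1$.
\item[(c)] Exactly one end is displaced and the edge is crossing.
\item[(d)] Both ends are displaced and the edge is not crossing. Then they have the same line.
\item[(e)] Both ends are displaced and the edge is crossing. Then $s=1$.
\end{enumerate}

\subsection{Test functions}

Write $\Delta f=f(u)-f(v)$ on an edge $uv$. Suppose $f:V\to[0,1]$ equals $1$ on the terminals of $X$ and $0$ on the other terminals. Its level sets are candidates for $X$, so
\begin{equation}
S(X)\le\int_0^1\Ar(\{f>t\})\,dt=\sum_{uv}w\,|\Delta f|.\label{level}
\end{equation}
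Likewise, if $h_\alpha:M_\alpha\to[0,\omega_\alpha]$ equals $\omega_\alpha$ at $A_i$ and $0$ at $B_j$, then
\begin{equation}
\omega_\alpha E_\alpha\le\sum_{uv\subset M_\alpha}w\,|\Delta h_\alpha|.\label{levelE}
\end{equation}

Now let $\phi\ge0$ vanish on the terminals. Apply (\ref{level}) to the function equal to $1-\epsilon\phi$ on $M_\alpha$ and $0$ elsewhere, with $\epsilon$ small. Subtracting $S(A_iB_j)=\Ar(M_\alpha)$ gives
\begin{equation}
0\le\sum_{uv\subset M_\alpha}w\,|\Delta\phi|-\sum_{u\in M_\alpha,\,v\notin M_\alpha}w\,\phi(u).\label{stab}
\end{equation}
Put $\psi=N\phi$. When (\ref{stab}) is summed over $\alpha$, the edge $uv$ has the coefficient
\begin{align}
D&=s|\Delta\phi|-(N(u)-s)\phi(u)-(N(v)-s)\phi(v)\nonumber\\
&=2s\max\{\phi(u),\phi(v)\}-\psi(u)-\psi(v).\label{D}
\end{align}
Adding (\ref{levelE}) for all $\alpha$, we obtain the basic estimate
\begin{equation}
\sum_\alpha\omega_\alpha E_\alpha\le\sum_{uv}w\,c,\qquad c=D+\sum_{\alpha\in\sigma(u)\cap\sigma(v)}|\Delta h_\alpha|.\label{basic}
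\end{equation}
Edges with $s=0$ have $c=-\psi(u)-\psi(v)\le0$. Since $s\le N(u)$, we also have
\begin{equation}
D\le\psi(u)-\psi(v)\quad\text{if }\phi(u)\ge\phi(v).\label{D1}
\end{equation}
Below we specify $\psi$, with $\phi=\psi/N$ understood and $\phi=0$ where $N=0$.

\section{The inequalities of $E_W$ in AdS/BCFT duality}

Let $\omega$ be an $r\times n$ matrix with nonnegative entries. Let $\omega^L_1\ge\omega^L_2\ge\cdots$ be its entries in the line $L$, padded with zeros. Define
\begin{equation}
\|\omega\|=\max_L\Big(\omega^L_1+\omega^L_2+\omega^L_3+\omega^L_4+\tfrac8{13}\omega^L_5\Big),\qquad \lambda_m=\sum_{k=2}^{m-1}\frac1k .
\end{equation}
Thus $\lambda_2,\dots,\lambda_5=0,\frac12,\frac56,\frac{13}{12}$. Our results are the following.

\begin{theorem}\label{t1}
For every nonnegative matrix $\omega$,
\begin{equation}
\|\omega\|\,E_W(A:B)\ge\sum_{i,j}\omega_{ij}E_W(A_i:B_j).\label{main1}
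\end{equation}
Conversely, all nonnegative values of the $E_\alpha$ and $E$ that obey these inequalities are attainable. In particular $T\le\min\{n,\frac{60}{13}\}E$, and the constant is optimal for every $r$ and $n$.
\end{theorem}

\begin{theorem}\label{t2}
For every integer $m\ge2$,
\begin{equation}
m\,E_W(A:B)\ge\sum_{i,j}I(A_i:B_j)+\lambda_m\sum_{i,j}E_W(A_i:B_j).\label{main2}
\end{equation}
For $n\ge5$, a triple $(T,J,E)$ is attainable if and only if it obeys $0\le J\le2T$ and the cases $m=2,3,4,5$. None of these four cases is redundant.
\end{theorem}

\begin{theorem}\label{t3}
Let $\beta=2$ if $n=2$, and $\beta=\frac{17}8$ if $n\ge3$. Then
\begin{equation}
E_W(A:B)+\beta\,I(A:B)\ge\sum_{i,j}E_W(A_i:B_j).\label{main3}
\end{equation}
For every $r$ and $n$, the inequality fails with any smaller $\beta$.
\end{theorem}

Inequality (\ref{old2}) is (\ref{main1}) with one nonzero entry, and (\ref{old4}) is (\ref{main1}) with the $2\times2$ identity matrix. Inequality (\ref{old3}) is (\ref{main2}) with $m=2$. For $n\le4$, $\|\omega\|$ is the largest line sum, and Birkhoff's theorem reduces (\ref{main1}) to (\ref{old2}) and (\ref{old4}). Theorem \ref{t1} then says that these two inequalities are complete for the $E_\alpha$ and $E$.

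For $n\ge5$ new constraints appear. To see this, take $r=1$ and let $|X|$ count the parties in $X\subset AB$. Assign $S(X)=|X|$. Assign $E_W(X:Y)=\min\{|X|,|Y|\}$ if $A\subset XY$, and $0$ otherwise. These values obey (\ref{old1})--(\ref{old4}). For fixed $XY$ they vanish or are the minimal cuts of a star graph, so they also obey all entropy inequalities applied inside one wedge. Yet they have $T=n$ and $E=1$, which Theorem \ref{t1} forbids.

We prove the three inequalities here and their optimality in Section IV. In each proof we choose test functions whose coefficient on every edge is bounded by the corresponding coefficient on the left-hand side. The first two proofs rest on the estimate
\begin{equation}
k(\lambda_\nu-\lambda_\mu)\le\nu-\mu\qquad\text{for } k\ge2,\quad \mu=\min\{k,m\}\le\nu\le m.\label{K}
\end{equation}
Both sides vanish if $k\ge m$. Otherwise $\lambda_\nu-\lambda_k$ is a sum of $\nu-k$ terms, each at most $1/k$. The case $k=2$ implies
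\begin{equation}
\lambda_\nu+2\le\nu.\label{K2}
\end{equation}

\subsection{$\|\omega\|E_W(A:B)\ge\sum\omega_{ij}E_W(A_i:B_j)$}

Take $m=5$. At a displaced vertex with $N=k$ and line $L$, set
\begin{equation}
\mu=\min\{k,5\},\qquad\theta=\tfrac{12}{13}\omega^L_5,\qquad\psi=\theta\mu,\qquad d_\alpha=\min\{\omega_\alpha,\theta\lambda_\mu\}.
\end{equation}
At all other vertices set $\psi=d_\alpha=0$. Let $h_\alpha=\omega_\alpha-d_\alpha$ in $R$ and $h_\alpha=d_\alpha$ outside $R$. By (\ref{basic}), it suffices to show that $c\le\|\omega\|$ on crossing edges and $c\le0$ on the others.

(a) Here $c=0$ unless the edge is crossing. In that case $c=\omega_\alpha\le\|\omega\|$ for the one shared pair $\alpha$.

(b) Since $s=1$ and $\mu\le k$, we have $c\le\theta(\lambda_\mu+2\mu/k-\mu)\le0$ by (\ref{K2}).

(c) Write $x_+=\max\{x,0\}$. Because $\theta\lambda_5=\omega_5^L$,
\[
|\Delta h_\alpha|=(\omega_\alpha-\theta\lambda_\mu)_+\le(\omega_\alpha-\omega^L_5)_++\theta(\lambda_5-\lambda_\mu).
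\]
There are at most $k$ shared pairs, all in $L$, and $D\le\theta\mu$ by (\ref{D1}). Using (\ref{K}),
\[
c\le\sum_{l=1}^4(\omega^L_l-\omega^L_5)+\theta\,[k(\lambda_5-\lambda_\mu)+\mu]
\le\sum_{l=1}^4\omega^L_l-4\omega_5^L+\tfrac{60}{13}\omega^L_5\le\|\omega\|.
\]

(d) The two ends have the same $\theta$. Let their values of $N$ be $k\le k'$. The function $\phi=\theta\min\{1,5/N\}$ does not increase with $N$, and truncation at $\omega_\alpha$ cannot enlarge a difference. So (\ref{D1}) and (\ref{K}) give
\[
c\le\theta\,[k(\lambda_{\mu'}-\lambda_\mu)+\mu-\mu']\le0.
\]

(e) Here $s=1$ and $2\phi\le\psi$ at both ends. Hence $D\le0$ and $c\le\omega_\alpha\le\|\omega\|$.

This proves (\ref{main1}).

\subsection{$mE_W(A:B)\ge\sum I(A_i:B_j)+\lambda_m\sum E_W(A_i:B_j)$}

At a displaced vertex with $N=k$, set $\psi=\mu=\min\{k,m\}$ and $d=\lambda_\mu$. Elsewhere set $\psi=d=0$. For every pair use $h=\lambda_m-d$ in $R$ and $h=d$ outside $R$.

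Let $P$ consist of the undisplaced vertices in $R$ and the displaced vertices outside $R$. Define $(p,q)=(1-\phi,0)$ on $P$ and $(p,q)=(0,1-\phi)$ elsewhere. When restricted to $M_\alpha$ and extended by zero, $p$ and $q$ are admissible in (\ref{level}) for $A_i$ and $B_j$ respectively. Therefore
\begin{equation}
I(A_i:B_j)\le\sum_{uv\subset M_\alpha}w\,(|\Delta p|+|\Delta q|)-\sum_{u\in M_\alpha,\,v\notin M_\alpha}w\,\phi(u).
\end{equation}
If exactly one end of an edge lies in $P$, then $|\Delta p|+|\Delta q|=2-\phi(u)-\phi(v)$. Otherwise it equals $|\Delta\phi|$. Summing over $\alpha$ and adding (\ref{levelE}) gives $J+\lambda_mT\le\sum w\,c'$, where
\begin{equation}
c'=s|\Delta h|+\begin{cases}2s-\psi(u)-\psi(v)&\text{if exactly one end lies in }P,\\ D&\text{otherwise.}\end{cases}
\end{equation}
We have $c'\le0$ when $s=0$, and $c'=0$ on the non-crossing edges of case (a). The first line applies to the crossing edges of case (a) and to cases (b) and (e), all of which have $s=1$. By (\ref{D1}), (\ref{K}) and (\ref{K2}),
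\begin{align*}
\text{(a) crossing, and (e):}\quad&c'\le\lambda_m+2\le m,\\
\text{(b):}\quad&c'=\lambda_\mu+2-\mu\le0,\\
\text{(c):}\quad&c'\le k(\lambda_m-\lambda_\mu)+\mu\le m,\\
\text{(d), with }k\le k':\quad&c'\le k(\lambda_{\mu'}-\lambda_\mu)+\mu-\mu'\le0.
\end{align*}
Thus $c'\le m$ on crossing edges and $c'\le0$ elsewhere, which proves (\ref{main2}).

\subsection{$E_W(A:B)+\beta I(A:B)\ge\sum E_W(A_i:B_j)$}

We first arrange that $M_A\subset R$ and $M_B\cap R=\emptyset$. For $U\subset M_{AB}$ put
\[
\kappa(U)=w(U,M_{AB}\setminus U)=\Ar(U)-w(U,V\setminus M_{AB}).
\]
The second expression and the minimality of $M_A$ give $\kappa(R\cap M_A)\ge\kappa(M_A)$. Since $\kappa$ is submodular, $\kappa(R\cup M_A)\le\kappa(R)$, so we may add $M_A$ to $R$. The same argument applied to $M_{AB}\setminus R$ lets us remove $M_B$.

Next we bound $I(A:B)$ from below. Let $Z=\bigcup_\alpha M_\alpha\setminus(M_A\cup M_B)$. The set $W=M_A\cup Z\cup M_B$ is a candidate for $AB$, so
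\begin{equation}
I(A:B)\ge\Ar(M_A)+\Ar(M_B)-\Ar(W)=\sum_{uv}w\,\iota.
\end{equation}
Here $\iota=2$ between $M_A$ and $M_B$, $\iota=1$ between $Z$ and $M_A\cup M_B$, $\iota=-1$ between $Z$ and $V\setminus W$, and $\iota=0$ otherwise. Let $\chi=1$ on crossing edges and $\chi=0$ on the others. It suffices to arrange, in (\ref{basic}) with all $\omega_\alpha=1$, that
\begin{equation}
c\le\chi+\beta\iota.\label{goal}
\end{equation}

For every pair take $h=1-d$ in $R$ and $h=d$ outside $R$. In $Z$, set $(d,\psi)=(1,\beta+1)$ at displaced vertices and $(0,\beta)$ at the others. At displaced vertices of $M_A\cup M_B$, set
\begin{equation}
(d,\psi)=(0,3),\quad(\tfrac34,\tfrac92),\quad(1,\tfrac{21}4)\qquad\text{for } N=2,\quad N=3,\quad N\ge4.\label{core}
\end{equation}
Set $d=\psi=0$ everywhere else. For the values (\ref{core}), $\phi$ is at most $\frac32$ and does not increase with $N$, and
\begin{equation}
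d+2\phi-\psi\le0.\label{star}
\end{equation}

\emph{Edges with $s=0$.} Here $c=-\psi(u)-\psi(v)$. The right side of (\ref{goal}) is negative only if one end lies in $Z$. It is then at least $-\beta$, while that end has $\psi\ge\beta$.

\emph{Edges with $s\ge1$ and ends of different types.} Here $s=1$ and $2\phi\le\psi$ at both ends, so $c\le1-\min\{\psi(u),\psi(v)\}$. This is enough when $\iota\ge1$, and also when both ends lie in $Z$. Otherwise both ends lie in $M_A$ or both in $M_B$. Exactly one is then displaced, and (\ref{star}) gives $c\le0$.

\emph{The remaining edges.} The construction is symmetric under exchanging $A$ and $B$, so we may assume that neither end has type $B$. Each end then belongs to one of five classes:
\begin{center}
\begin{tabular}{c|l|c|c}
class&vertices&$h$&$\psi$\\\hline
1&$M_A$&$1$&$0$\\
2&$Z\cap R$&$1$&$\beta$\\
3&$Z\setminus R$, $N\ge2$&$1$&$\beta+1$\\
4&$Z\setminus R$, $N=1$&$0$&$\beta$\\
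5&$M_B$, with $N=1,\,2,\,3,\,\ge4$&$0,\,0,\,\frac34,\,1$&$0,\,3,\,\frac92,\,\frac{21}4$
\end{tabular}
\end{center}
By (\ref{D1}), $c\le s|\Delta h|+|\Delta\psi|$. This bound vanishes within each of the classes 1 to 4. For the class pairs $(1,2)$, $(1,3)$, $(1,4)$, $(2,3)$, $(2,4)$ it equals $\beta$, $\beta+1$, $\beta+1$, $1$, $1$, which is $\chi+\beta\iota$ in each case. For $(3,4)$ we have $s=1$ and $\max\phi=\beta$, so (\ref{D}) gives $c=1+2\beta-\beta-(\beta+1)=0$.

Now let one end be in class 5, with values $N=k$, $h$ and $\psi$. Primes refer to the other end.

If the other end is in class 1, 2 or 3, then $\chi+\beta\iota=1+2\beta-\psi'$. Also $c\le t+|\psi-\psi'|$, where $t=k(1-h)$. It is enough to have
\[
t+\psi\le1+2\beta,\qquad t-\psi\le1+2\beta-2\psi'.
\]
For $k=1,2,3,\ge4$, the values of $t+\psi$ are $1,5,\frac{21}4,\frac{21}4$. The first condition thus holds for $\beta=\frac{17}8$. It holds for $\beta=2$ when $n=2$, since then $k\le2$. In the second condition, the left side is $1$ for $k=1$ and at most $-1$ for $k\ge2$. The right side is at least $1$ for classes 1 and 2, and is $-1$ for class 3. The only exception is $k=1$ with class 3. There $s=1$ and $D=2\phi'-\psi'\le0$, so $c\le1\le\beta$ as required.

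If the other end is in class 4, then $s=1$ and $\max\phi=\beta$. Hence $c=h+\beta-\psi\le\beta=\chi+\beta\iota$.

If the other end is in class 5, we need $c\le0$. This is clear for $k=k'$, and it is (\ref{star}) for $1=k<k'$. For $2\le k<k'$, (\ref{D1}) gives $c\le k(h'-h)+\psi-\psi'$. This equals $-\frac14$ for $k=2$, $k'\ge4$, and $0$ in the other cases.

This proves (\ref{goal}), and hence (\ref{main3}).

\section{Saturation of the inequalities}

We now construct graphs that establish the optimality statements. Lemma \ref{graph} turns each of them into a geometry, with or without branes. Parties that are not mentioned are isolated terminals. Only $A_1$ is used, so we call it $A$ and write $E_j=E_W(A:B_j)$.

The extremal graphs lie at phase transitions, and we select the required phase by a small perturbation. Given a graph $G$, form $G_\epsilon$ by adding weight $\epsilon>0$ between $A$ and every non-terminal vertex. Let $U$ be a candidate for $AB_j$. The \emph{leak} of a non-terminal vertex $v\in U$ is $w(v,V\setminus U)$ in $G$. A \emph{feeding flow} is a flow inside $U$ from $A$ and $B_j$, bounded by the weights of $G$, whose net inflow at each non-terminal vertex equals its leak.

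\begin{lemma}\label{feed}
If $U$ has a feeding flow, then $U\subset M_{AB_j}$ in $G_\epsilon$. Hence $E_j$ is at least the value of any flow from $A$ to $B_j$ inside $U$.
\end{lemma}

\begin{proof}
Let $M'$ be the wedge of $AB_j$ in $G_\epsilon$, and let $Y=U\setminus M'$. In $G$,
\[
w(Y,V\setminus(M'\cup Y))\le w(Y,V\setminus U)\le w(Y,U\setminus Y)\le w(Y,M').
\]
The middle step holds because the feeding flow carries the total leak of $Y$ into $Y$. The perturbation leaves the first term unchanged and adds $\epsilon|Y|$ to the last. Thus $\Ar(M'\cup Y)<\Ar(M')$ in $G_\epsilon$ unless $Y$ is empty.
\end{proof}

All values below refer to $G_\epsilon$ in the limit $\epsilon\to0$. We repeatedly use $E\le S(A)\le\Ar(\{A\})$.

\subsection{Completeness in Theorem \ref{t2}}

For $2\le\nu\le5$, take as vertices $A$ and the nonempty subsets of $\{1,\dots,\nu\}$, with $B_j=\{j\}$. Join each set of size $k+1$ to its subsets of size $k$ with weight $1/[k\binom{\nu-1}k]$. Join $A$ to the full set with weight $\max\{1,\lambda_\nu\}$.

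Let $U_j$ consist of $A$ and the sets containing $j$. Inside $U_j$ there are $k\binom{\nu-1}k$ edges between sizes $k$ and $k+1$, of total weight $1$. Spreading the flow evenly over these edges carries one unit from $A$ to $B_j$. The sets of size $k+1$ have total leak $1/k$. To feed them, let $B_j$ send $1$ to the sets of size $2$, and let $A$ send $\lambda_\nu$ downward. For $2\le k<\nu$, the amount that passes from size $k+1$ to size $k$ is $\lambda_k\le\frac56$, which is allowed. Lemma \ref{feed} gives $E_j\ge1$ for $j\le\nu$.

For $\nu\le4$ we have $E\le1$, so $E_j=E=1$. Also $S(A),S(B_j)\ge1$ and $S(AB_j)\le\Ar(U_j)=1+\lambda_\nu$. Hence $J\ge\nu(1-\lambda_\nu)$, and (\ref{main2}) with $m=\nu$ forces equality.

For $\nu=5$ we have $T\ge5$ and $E\le\frac{13}{12}$. Then (\ref{main2}) with $m=5$ forces $(T,J,E)=(5,0,\frac{13}{12})$. This graph attains the ratio $T/E=60/13$.

We need two more elementary graphs. A single edge between $A$ and $B_1$ gives $(T,J,E)=(1,2,1)$. A star with weight $1$ to each of $A,B_1,B_2$ and weight $2$ to $O$ gives $(0,0,1)$, since its center lies in $M_{AB}$ but in neither $M_{AB_j}$.

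At $E=1$ we have now attained
\begin{equation}
(T,J)=(0,0),\ (1,2),\ (2,2),\ (3,\tfrac32),\ (4,\tfrac23),\ (\tfrac{60}{13},0).
\end{equation}
These are the vertices of the hexagon cut out by $0\le J\le2T$ and (\ref{main2}) with $m=2,3,4,5$. The conditions $0\le J\le 2T$ are necessary by subadditivity and (\ref{old1}). Convexity completes the proof of Theorem \ref{t2}.

\subsection{Completeness in Theorem \ref{t1}}

We need one more point. Take the graph with $\nu=5$ and the same sets $U_j$, but change the weights as follows. Here $a,b,c$ are distinct elements of $\{1,2,3,4\}$.
\begin{center}
\begin{tabular}{lr|lr|lr}
$A$--$12345$&78\ &\ $abc5$--$abc$&4\ &\ $ab5$--$a5$&4\\
$12345$--$1234$&42\ &\ $abc5$--$ab5$&4\ &\ $ab$--$a$&22\\
$12345$--$abc5$&12\ &\ $abc$--$ab$&9\ &\ $a5$--$a$&12\\
$1234$--$abc$&14\ &\ $ab5$--$ab$&4\ &\ $a5$--$5$&13
\end{tabular}
\end{center}
Inside $U_j$, saturate every edge between subsets in the downward direction, but put only $12$ on the edges $a5$--$5$. This flow is conserved at the sets $1234$, $abc5$, $abc$, $ab5$, $ab$ and $a5$, because
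\[
42=3\cdot14,\quad 12=3\cdot4,\quad 14+4=2\cdot9,\quad 2\cdot4=2\cdot4,\quad 2\cdot9+4=22,\quad 3\cdot4=12.
\]
The amount it draws from $A$ is $78$ for $j\le4$ and $48$ for $j=5$.

In the feeding flows, the amounts are totals, spread evenly over vertices of the same form. In $U_5$ the leaks at $12345$, $abc5$, $ab5$, $a5$ are $42$, $16$, $24$, $48$. The terminal $A$ sends $78$, of which $36$ continues to the sets $abc5$ and $20$ to the sets $ab5$. The terminal $B_5$ sends $52$, of which $4$ continues to the sets $ab5$. Each of the three intermediate steps has capacity $48$.

In $U_1$, let $b,c\in\{2,3,4\}$. The leaks at $12345$, $1234$, $1bc$, $1bc5$, $1b5$, $1b$, $15$ are $12$, $14$, $27$, $12$, $12$, $66$, $13$. The terminal $B_1$ sends $66$ to the sets $1b$ and $12$ to the set $15$. The terminal $A$ sends $78$, which continues as
\[
12345\xrightarrow{41}1234\xrightarrow{27}1bc,\qquad
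12345\xrightarrow{25}1bc5\xrightarrow{13}1b5\xrightarrow{1}15.
\]
These five steps have capacities $42$, $42$, $36$, $24$, $12$. The sets $U_2,U_3,U_4$ follow by symmetry.

Hence $(E_1,\dots,E_5)\ge(78,78,78,78,48)$ and $E\le78$. By (\ref{main1}), all of these are equalities. After rescaling, the row $(1,1,1,1,\frac8{13})$ is attainable with $E=1$.

Let $\Pi$ be the convex hull of the matrices supported in one line whose nonzero entries are either at most four ones, or four ones and one $\frac8{13}$. By the examples above and relabeling, including the exchange of $A$ and $B$, every point of $\Pi$ is attainable with $E=1$. For a real matrix $\omega$, the maximum of $\omega\cdot x$ over $x\in\Pi$ is $\|\omega_+\|$. If $x\ge0$ obeys (\ref{main1}) with $E=1$, then $\omega\cdot x\le\omega_+\cdot x\le\|\omega_+\|$ for all $\omega$. Therefore $x\in\Pi$. If $E=0$, then (\ref{main1}) forces $x=0$. This completes the proof of Theorem \ref{t1}.

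\subsection{Optimality in Theorem \ref{t3}}

For a pair $\{j,k\}$, define a block with four new vertices $z,y,u_j,u_k$ and the weights
\begin{gather*}
w(A,z)=3,\qquad w(z,y)=1,\\
w(z,u_l)=w(u_l,B_l)=2,\quad w(u_l,O)=4,\quad w(y,B_l)=g\qquad(l=j,k).
\end{gather*}
For two parties $B_1,B_2$, take one block with $g=2$, and join $A$ to $y$ with weight $1$. For three parties, take one block with $g=3$ for each of the three pairs. Add a vertex $x$, joined to $A$ with weight $4$ and to each $y$ with weight $2$.

Let $U_j$ consist of $A$, $B_j$, the vertex $x$ if present, and the vertices $z,y,u_j$ of every block containing $j$. The leaks at $z,y,u_j,x$ are $2,g,4,2$. In each such block, $B_j$ sends $g$ to $y$ and $2$ to $u_j$. The terminal $A$ sends $3$ directly to $z$ and one more unit through $y$. The vertex $z$ keeps $2$ and passes $2$ to $u_j$. In the second graph, $x$ receives $4$, keeps $2$ and passes one unit to each of the two vertices $y$. This is a feeding flow.

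Each block in $U_j$ also carries $2+g$ units from $A$ to $B_j$. Three units enter $z$ and split into two through $u_j$ and one through $y$. Another $g-1$ units enter $y$ from $A$ or from $x$. So $E_j\ge4$ in the first graph and $E_j\ge10$ in the second.

To bound $S(B)$, use the candidate made of the $B_j$, the vertices $y$, and $x$ if present. To bound $S(AB)$, note that each block carries $8$ units from $AB$ to $O$. The vertex $z$ receives $3$ from $A$ and $1$ from $B$ through $y$, and each $u_l$ receives $2$ from $z$ and $2$ from $B_l$. We obtain
\begin{center}
\begin{tabular}{c|ccccc}
&$T$&\ $E$, $S(A)$\ &\ $S(B)$\ &\ $S(AB)$\ &\ $I(A:B)$\\\hline
$B_1,B_2$&$\ge8$&$\le4$&$\le6$&$\ge8$&$\le2$\\
$B_1,B_2,B_3$\ &\ $\ge30$&$\le13$&$\le19$&$\ge24$&$\le8$
\end{tabular}
\end{center}
The first row requires $\beta\ge2$ and the second requires $\beta\ge17/8$. This completes the proof of Theorem \ref{t3}. In the first graph, the left side of (\ref{conj}) is at most $5$ and its right side is at least $8$. So (\ref{conj}) fails on the corresponding four-boundary wormhole for small $\epsilon$.

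\section{Conclusion and Discussion}

The cross section is monogamous up to the factor $60/13$, however many parties there are. It is also monogamous up to the additive term $\frac{17}8I(A:B)$. Both constants are optimal in AdS/CFT and in AdS/BCFT. The first bound is special to holography. In a GHZ state on $A,B_1,\dots,B_n$, the entanglement of purification of $A$ with each $B_j$, and with all of them together, is $\log2$, so the corresponding ratio is $n$.

Since Theorem \ref{t1} is complete, it also settles nonlinear relations among the same quantities. A convex function on $\Pi$ is maximal at a vertex. For $p\ge1$ and $n\ge5$, the optimal power relation is therefore
\begin{equation}
\sum_{i,j}E_W(A_i:B_j)^p\le\Big[4+\big(\tfrac8{13}\big)^p\Big]E_W(A:B)^p .
\end{equation}
For $n\le4$ the optimal constant is $n$. In particular the monogamy of $E_W^2$, observed for strips in \cite{JJJM}, does not extend to general geometries.

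Our optimality statements refer to the class of all time-symmetric geometries, as for the entropy cone \cite{cone}. The examples are multiboundary wormholes, and we do not claim that they dominate a particular path integral. They do not contradict the checks in \cite{JJJM}, and smaller constants may hold in a fixed background such as the vacuum. We have determined two projections of the joint cone of entropies and cross sections; the full cone remains open. So does the time-dependent case, where the surfaces need not lie on a common slice and Lemma \ref{graph} does not apply.

\end{document}
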